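\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Over}{Over}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}

\title[Compact spaces of regular local rings]{Compact spaces of regular local rings and the existence of minimal regular models}
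\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a function field of dimension at least $3$ over an excellent domain $D$. We prove that the space of the regular local rings of $K$ that are essentially of finite type over $D$ is compact if and only if $K$ has an absolutely minimal regular model, and that this happens if and only if $K$ has a regular proper model without rational curves. The result holds in every characteristic, and its proof does not use resolution of singularities. We deduce that, in equal characteristic $0$ or in dimension $3$, there is either one relatively minimal resolution or infinitely many, and we apply our methods to a question of Spirito on spaces of overrings.
\end{abstract}

\maketitle

\section{Introduction}
Zariski proved that the space $\Zar(K|D)$ of the valuation rings of a function field is compact in order to pass from local uniformization to a regular model \cite{Zar44}. He later studied the companion problem of finding a \emph{least} regular model \cite{Zar58}. In dimension $2$ this problem is solved: such a model exists for surfaces that are not ruled, for arithmetic surfaces of positive genus \cite{Lic,Sha} and for surface singularities \cite{Lip}. In higher dimension it may fail to exist, and the minimal model program works instead with singular models and with a numerical notion of minimality \cite{KM}. For the original problem there is a classical sufficient condition, which goes back to Abhyankar \cite{Abh}: a proper model without rational curves is dominated by every regular one (see \cite[Section 1.1]{KM} and \cite[Proposition 6.2]{GLL}). For surfaces, this condition is very far from being necessary.

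Regular rings can also be studied as points of the space $\Over(K|D)$ of the rings between $D$ and $K$. Spirito \cite[Section 7]{Spi} showed that several spaces of Noetherian overrings of a Noetherian domain are compact, or spectral, only in dimension $1$, and he asked what happens for regular, Gorenstein and Cohen--Macaulay overrings. The regular local overrings of a two-dimensional regular local ring are studied topologically in \cite{HLO}, while minimal regular local overrings were considered by Johnston \cite{Joh}.

In this paper we show that the existence of a least model is a compactness property, and that from dimension $3$ on Abhyankar's condition is also \emph{necessary}. Let $D$ be an excellent domain (possibly a field), let $K$ be a finitely generated extension of its quotient field, and let $\Reg(K|D)$ be the space of the regular local rings with quotient field $K$ that are essentially of finite type over $D$. Our main result (Theorem \ref{teor:main}) says that, if $\hgt\m+\trdeg_DK\geq3$ for every maximal ideal $\m$ of $D$, then the following are equivalent:
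\begin{itemize}
\item $\Reg(K|D)$ is compact;
\item there is a regular proper model $X$ such that each member of $\Reg(K|D)$ dominates a point of $X$;
\item there is a regular proper model with no rational curves in its closed fibres.
\end{itemize}
This covers varieties over arbitrary fields, arithmetic schemes and singularities. The existence of a regular proper model is not assumed: it is a consequence of compactness. To our knowledge, the necessity of the last condition has not appeared in the literature even for complex threefolds.

In Section \ref{sect:lift} we lift a regular local ring from the function field of a subvariety to $K$. The method is a dilatation in the style of N\'eron, and it is close to the one used for composite valuations by Novacoski and Spivakovsky \cite{NS}. In Sections \ref{sect:trees} and \ref{sect:contr} we use it to contract a tree of rational curves, one curve at a time. This goes in the direction opposite to the linear connectedness theorem of Murre and Chow \cite{Mur,Chow}; see also Gabber's appendix to \cite{KS}, a paper that relates $R$-equivalence to places with a common center on a smooth model. The main theorem is proved in Section \ref{sect:main}, and applied to relatively minimal models and resolutions in Section \ref{sect:appl}. Section \ref{sect:over} answers Spirito's question, in its original form, for excellent domains of dimension at least $2$.

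\section{Preliminaries and notation}
Throughout, $D$ is an excellent domain and $K$ is a finitely generated extension of its quotient field. Compact spaces need not be Hausdorff. A \emph{regular parameter} of a regular local ring $R$ is an element of $\m_R\setminus\m_R^2$.

\subsection{The Zariski topology}
The sets $B(f):=\{A\mid f\in A\}$, for $f\in K$, are a subbasis of the \emph{Zariski topology} of $\Over(K|D)$. The closure of a point $A$ consists of the rings contained in $A$. If $K$ is the quotient field of $D$, we write $\Over(D)$.

\subsection{Spots and models}
A \emph{spot} is a local ring with quotient field $K$ that is a localization of a finitely generated $D$-subalgebra of $K$; thus $\Reg(K|D)$ is the space of the regular spots. Two spots are \emph{related} if some local subring of $K$ dominates both.

A \emph{model} is an integral separated $D$-scheme of finite type with function field $K$. We identify it with the set of its local rings, which is a compact subspace of $\Over(K|D)$. A finite union of affine models is a model if and only if no two distinct members of it are related \cite[I, \S8]{EGA}. Every spot is a point of a projective model. A spot is \emph{closed} if it lies over a maximal ideal $\m$ of $D$ and its residue field is finite over $D/\m$. These are the closed points of the proper models and, by the dimension formula, they have dimension
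\[
n(\m):=\hgt\m+\trdeg_DK.
\]
Since $D$ is excellent, normalizations are finite and regular loci are open. A regular proper model $X$ is \emph{absolutely minimal} if every regular spot dominates a point of $X$. There is at most one such model.

\subsection{Curves}
A \emph{curve} on a proper model is an integral closed subscheme of dimension $1$ that lies over a maximal ideal $\m$ of $D$. Let $k:=D/\m$. The curve is \emph{split} if its function field is $\kappa(z)$ for a finite extension $\kappa$ of $k$; then $\kappa$, the \emph{field of constants}, is contained in the local ring of the curve at each of its regular points. The curve is \emph{rational} if its function field embeds over $k$ in such a field $\kappa(z)$, i.e., if it is the image of a nonconstant morphism from $\PP^1_{\bar k}$. Whether a closed point lies on a rational curve depends only on its local ring.

We shall often use that, by blowing up closed points, finitely many curves can be made regular and pairwise disjoint over a given finite set of closed points.

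\section{Lifting regular local rings}\label{sect:lift}
No hypothesis on the dimension is needed in this section. Let $Y$ be a projective model and let $S\subsetneq Y$ be an integral closed subscheme with generic point $\xi$. Let $\Lambda$ be a finite nonempty set of points of $S$ at which both $Y$ and $S$ are regular, let $O$ be the semilocal ring of $Y$ at $\Lambda$, and let $\mathfrak P\subset O$ be the ideal of $S$. Suppose that $R$ is a regular spot of the residue field of $\xi$ (over the image of $D$) such that $\OO_{S,\lambda}$ is a localization of $R$ for each $\lambda\in\Lambda$. Then $R\subseteq O/\mathfrak P$, and we denote by $P$ the inverse image of $R$ in $O$.

Since $\mathfrak P$ is in the Jacobson radical of $O$, the ring $P$ is local. For the same reason, and since $O/\mathfrak P$ is a ring of fractions of $R$, the ring $O$ is a ring of fractions of $P$.

\begin{prop}\label{prop:lift}
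Let $F\subseteq P$ be finite, and let $H$ be a finite set of points of $Y\setminus S$ whose closures do not meet $\Lambda$. There are a projective model $Y'$, containing $Y\setminus S$ as an open subset, and a regular point $y\in Y'$ outside $Y\setminus S$, such that $T:=\OO_{Y',y}$ has the following properties:
\begin{enumerate}[(a)]
\item $F\subseteq T$, $P$ dominates $T$, and $T\to R$ is surjective;
\item $\OO_{Y,\lambda}$ is a localization of $T$ for every $\lambda\in\Lambda$;
\item $y$ is not in the closure in $Y'$ of any point of $H$.
\end{enumerate}
\end{prop}
\begin{proof}
Enlarging $F$, we can suppose that each $\OO_{Y,\lambda}$ is a localization of $D[F]$ and that $R$ is a localization of the image of $D[F]$. For $\eta\in H$, take an affine open set containing $\Lambda$ and $\eta$. On it, choose a function $a$ vanishing on $S$ but not at $\eta$, and a function $b$ vanishing at $\eta$ but at no point of $\Lambda$. Then $a/b\in\mathfrak P\setminus\OO_{Y,\eta}$. We add these elements to $F$; now (b) and (c) will follow from (a).

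Write the elements of $F$ as $\sigma_j/\sigma_0$, where the $\sigma_j$ are sections of $\OO_Y(d)$ and $\sigma_0$ vanishes at no point of $\Lambda$. We take $d$ so large that $H^0(Y,\II_S(d))$ defines an immersion of $Y\setminus S$. The $\sigma_j$, together with generators of $H^0(Y,\II_S(d))$, still define an immersion of $Y\setminus S$ in a projective space over $D$. The closure $Y_0$ of its image is a projective model containing $Y\setminus S$ as an open subset. The chart $\sigma_0\neq0$ of $Y_0$ is $\Spec A$, with $F\subseteq A\subseteq P$. Let $\p:=\mathfrak P\cap A$. The closure $S_0$ of $\p$ in $Y_0$ is disjoint from $Y\setminus S$, because the coordinates coming from $\II_S(d)$ vanish on it.

Let $c$ be the codimension of $S$. The module $\mathfrak P/\mathfrak P^2$ is locally free of rank $c$ over the semilocal ring $O/\mathfrak P$, and so $\mathfrak P$ is generated by $c$ elements $t_1,\dots,t_c$. As $O$ is a ring of fractions of $A$, we can take them in $\p$, and there is an $f\in A$, invertible in $O$, with $f\p\subseteq(t_1,\dots,t_c)A$. Put
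\[
t_i':=t_i/f^2,\qquad A':=A[t_1',\dots,t_c']\subseteq P.
\]
Then $\p\subseteq f\cdot(t'_1,\dots,t'_c)A'$, and thus the $t_i'$ generate the kernel of $A'\to R$. Let $T$ be the localization of $A'$ at the center of $P$. We have $T/(t_1',\dots,t'_c)=R$, and the prime $(t_1',\dots,t'_c)$ has height $c$, since the localization of $T$ at it is $\OO_{Y,\xi}$. Hence $\dim T\geq c+\dim R$, while $\m_T$ is generated by $c+\dim R$ elements. Therefore $T$ is regular.

Finally, let $J:=(f^2,t_1,\dots,t_c)A+\p^2$. Since $\p^2\subseteq f^2A'$, we have $A'=A[J/f^2]$, and so $\Spec A'$ is an open subset of the blow-up of $J$. The schematic closure of $V(J)$ in $Y_0$ is supported in $S_0$, and the center of $T$ on $Y_0$ belongs to $S_0$. Thus we can take as $Y'$ the blow-up of $Y_0$ along this closure.
\end{proof}

\begin{cor}\label{cor:dom}
\begin{enumerate}[(a)]
\item Every spot $A$ is dominated by a regular spot whose residue field is finite over that of $A$.
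\item Every regular spot contains a closed regular spot.
\end{enumerate}
\end{cor}
\begin{proof}
(a) We use induction on $\dim A$, for all $D$ and $K$ at once; the case of a field is trivial. Localizing the normalization at a maximal ideal, we can suppose that $A$ is normal. Let $\xi$ be a height-one prime of $A$, and let $S$ be its closure in a projective model containing $A$. By induction, $A/\xi$ is dominated by a regular spot $R$ of its quotient field, with finite residue extension. We apply Proposition \ref{prop:lift} with $\Lambda=\{\xi\}$ and with a set $F$ such that $A$ is a localization of $D[F]$. Since $P$ dominates both $A$ and $T$, the ring $T$ dominates $A$.

(b) For the spot $K$ this follows from (a). Any other regular spot is $\OO_{Y,\xi}$, where $Y$ is projective and $S:=\overline{\{\xi\}}\neq Y$. Apply (a) to a closed point of $S$ to obtain $R$, and then Proposition \ref{prop:lift} with $\Lambda=\{\xi\}$.
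\end{proof}

\section{Trees of rational curves}\label{sect:trees}
In this section and in the next one we fix a maximal ideal $\m$ of $D$ with $n:=n(\m)\geq3$, and we put $k:=D/\m$. All curves and all closed points lie over $\m$.

A \emph{path} from $q_0$ to $q_e$ consists of closed points $q_0,\dots,q_e$ and of split curves $L_1,\dots,L_e$ such that $q_{j-1}$ and $q_j$ are regular points of $L_j$.

\begin{lemma}\label{lemma:path}
Let $p$ be a regular closed point of a projective model $Y$. Let $Y'\to Y$ be a sequence of blow-ups, where each center is either a closed point, or a curve that is not contracted to $p$ and is regular at its points over $p$. Then $Y'$ is regular along the fibre over $p$, and any two closed points of this fibre are joined by a path inside it.
\end{lemma}
\begin{proof}
Any two closed points of a projective space over a finite extension of $k$ are joined by a path. Indeed, a closed point of a standard chart $\Aff^m$ is joined to the origin by replacing its coordinates with $0$ one at a time, along curves of the form $\{\text{closed point of }\Aff^{i-1}\}\times\Aff^1\times\{0\}$, and the origins of the charts are joined by lines.

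Over $p$, each blow-up preserves regularity and has projective spaces as fibres. The strict transforms of the curves of a path are regular over the points $q_j$, and they can be connected inside the fibres over these points. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lemma:interp}
Let $E$ be a projective $k$-variety of positive dimension whose function field is purely transcendental over a finite extension $\kappa$ of $k$. Then every finite set of closed points of $E$ lies on a rational curve of $E$.
\end{lemma}
\begin{proof}
We can suppose that there are at least two points. Fix an embedding $\kappa\subseteq\bar k$ and a dense open set $U$ common to $E$ and $\Aff^m_\kappa$. Each given point is the specialization of a $\bar k((\tau))$-point of $U$, and of every $\bar k((\tau))$-point sufficiently close to it. By weak approximation at distinct places of $\bar k(z)$, there is a $\bar k(z)$-point of $U$ close to all of them. It defines a morphism $\PP^1_{\bar k}\to E$ whose image contains the given points.
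\end{proof}

Given a finite set of curves and a finite set of points, their \emph{incidence graph} is the bipartite graph in which each point is joined to all the curves of the set containing it.

\begin{defin}
Regular closed points $x_1,\dots,x_r$ of a projective model are \emph{linked} if there are a finite set $\Sigma$ of regular closed points containing them and a finite set of rational curves whose incidence graph with $\Sigma$ is connected.

A \emph{tree} on a projective model consists of finitely many curves and of a finite nonempty set of regular closed points of the model, called \emph{nodes}, such that the incidence graph is a tree and, at each node, some regular parameter vanishes on all the curves through it.
\end{defin}

The last condition is automatic at a node that lies on only two curves, both regular there (compare Gabber's appendix to \cite{KS}). Indeed, let $(y_1,\dots,y_{n-1})$ be the ideal of the first curve. On the second one we have, up to exchanging the two indices, $y_2=ay_1$ for some $a$, and we can take $y_2-ay_1$.

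The next lemma shows that the cylinder over a tree can be found inside a model of the same field $K$. We denote by $s$ the coordinate of $\Aff^1\subset\PP^1$.

\begin{lemma}\label{lemma:cyl}
Let $Z$ be the union of the curves of a tree on $Y$. There is a closed subscheme $Y'\subseteq Y\times\PP^1$ which is a model through the first projection, contains $Z\times\PP^1$, and is regular along $p\times\Aff^1$ for every node $p$.
\end{lemma}
\begin{proof}
By Serre's vanishing theorem, for large $d$ there is a section $v$ of $\II_Z(d)$ which is a regular parameter at every node. Since $n\geq3$, the prime divisors defined by $v$ at the nodes are not contained in $Z$. Hence some section $\varepsilon$ of a twist of $\II_Z^2$ vanishes on none of them. Multiplying by forms that do not vanish at the nodes, we can suppose that $v$ and $\varepsilon$ have the same degree. Let $Y'$ be the closure of the graph of $s=v/\varepsilon$.

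At a node $p$ the pair $v,\varepsilon$ is a regular sequence. Thus, over $\OO_{Y,p}$, the scheme $Y'\cap(Y\times\Aff^1)$ is the spectrum of $\OO_{Y,p}[s]/(v-s\varepsilon)$. The equation vanishes on $Z\times\Aff^1$, and it is a regular parameter at each point of $p\times\Aff^1$, because $v\notin\m_p^2$ and $\varepsilon\in\m_p^2$. As every curve of the tree contains a node, the claim follows.
\end{proof}

From now on, let $x_1,\dots,x_r$ be linked points of a projective model $X$.

\begin{defin}\label{def:adm}
A tree on a projective model $Y$ is \emph{admissible} if its curves are divided into \emph{stems} and \emph{tags} $G_1,\dots,G_r$ in such a way that:
\begin{enumerate}
\item $G_i$ contains exactly one node, and the local ring of $Y$ at the generic point of $G_i$ dominates $\OO_{X,x_i}$;
\item each stem is split and regular at its nodes, and its field of constants maps onto the residue field of each of them;
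\item a node lying on two stems lies on no other curve of the tree;
\item the residue fields of the nodes have more elements than there are nodes.
\end{enumerate}
\end{defin}
Moving along the tree, we identify all the fields in (2) with a single field $\kappa$. Note that tags need not be rational or regular, and that $Y$ need not dominate $X$.

\begin{prop}\label{prop:adm}
There is an admissible tree on some projective model.
\end{prop}
\begin{proof}
Call a \emph{frame} a family of distinct rational curves, indexed by the vertices of an abstract tree, together with distinct regular closed points of the model (the nodes), indexed by its edges, such that the node of an edge lies on the two corresponding curves. It may lie on other curves as well.

\emph{Step 1: construction of a frame.} Take $\Sigma$ and the curves given by the definition of linked points. Blow up $\Sigma$, and then further points over $\Sigma$, until the strict transforms of the curves are disjoint over $\Sigma$. The fibres over $\Sigma$ are connected and lie in the regular locus. Their components are divisors to which Lemma \ref{lemma:interp} applies, and two components that meet have infinitely many common points, since $n\geq3$.

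Choose a spanning tree in the intersection graph of the components of each fibre. Extend these to a tree on the set of all components and all strict transforms, using edges that join a strict transform to a component that it meets. Each strict transform is joined to at most one component of each fibre, and so the edges can be represented by distinct intersection points. By Lemma \ref{lemma:interp}, we can replace each component with a rational curve passing through the points of its edges and through a point lying on no other component. Finally, for each $i$, take a component over $x_i$ and attach to the curve chosen in it, at a new point, a new rational curve $G_i$ of the same component.

We obtain a frame in which each $G_i$ is a leaf whose generic point dominates $x_i$. This property will be preserved, since the next steps only subdivide edges and replace curves with curves mapping onto them.

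\emph{Step 2: the curves can be taken split, and regular at their own nodes.} The function field of a curve $C$ of the frame is contained in some $\kappa(z)$, and this extension is a tower of simple finite extensions. Make $C$ regular over all the nodes by blowing up points, and then blow up $C$. The fibre over the generic point of $C$ is a projective space of dimension $n-2\geq1$, and so it has a closed point whose residue field is the next field of the tower. We replace $C$ with the closure of this point, and the other curves with their strict transforms. Repeating the process, we make all the curves split. We then make them regular and disjoint over the nodes.

Lemma \ref{lemma:path} applies to the fibre over each original node. In this fibre, choose a path of minimal length between the two curves that replace those joined by the node. By minimality, its points are distinct and its curves are distinct. Inserting these paths, we obtain the required frame.

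\emph{Step 3: each node can be taken to lie on only two curves.} Suppose that the node $p$, joining $A$ and $B$, lies on a third curve, and blow it up. The strict transforms of $A$ and $B$ meet the exceptional projective space at rational points. If these coincide, we take this point as the new node; otherwise we insert the line through them, and we take both as nodes. A third curve through a new node is the strict transform of a third curve through $p$.

If this process did not stop, there would be an infinite sequence of nodes $p_0,p_1,\dots$, each over the previous one, lying on the successive strict transforms of the same third curve $G$. From some index on, $G$ is regular at $p_j$. Let $\mu_j$ be the larger of the lengths of the intersections at $p_j$ of $G$ with the two curves joined by $p_j$. At each blow-up the intersection lengths of regular curves drop by one, while $G$ meets an inserted line with length at most one, being transversal to the exceptional divisor. Hence $\mu_j=1$ for some $j$. But then the next transform of $G$ misses the new nodes, a contradiction.

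At the end, the frame is a tree of split curves in which each node lies on exactly two curves, both regular there.

\emph{Step 4: the residue fields.} Let $\kappa=k(\alpha_1,\dots,\alpha_e)$ be a finite normal extension of $k$ in which the residue fields of all the nodes embed, and having more elements than there are nodes. Moving along the tree, choose compatible $k$-embeddings in $\kappa$ of the fields of constants $\kappa_C$ of the curves and of the residue fields $\kappa(p)$ of the nodes. They give morphisms $\PP^1_\kappa\to C$ and $\kappa$-points of $Y$ centered at the nodes.

Apply Lemma \ref{lemma:cyl}, and lift these morphisms and points to $Y'$ by giving to $s$ the constant value $\alpha_1$. Over the regular locus of $C$, the image of $\PP^1_\kappa$ is defined in $C\times\Aff^1$ by the minimal polynomial of $\alpha_1$ over $\kappa_C$, and so it is an open subset of the projective line over $\kappa_C(\alpha_1)$. The new node over $p$ has residue field $\kappa(p)(\alpha_1)$. Thus the images form a tree of the same kind, with the same incidence graph and with compatible embeddings. After doing the same with $\alpha_2,\dots,\alpha_e$, all the fields are equal to $\kappa$. Calling stems the curves other than the $G_i$, we have an admissible tree.
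\end{proof}

\section{Contracting the stems}\label{sect:contr}
To remove a stem $C$, we pass to the cylinder over the tree, we contract $C\times\{0\}$ inside the rational surface $C\times\PP^1$, and we lift the resulting point by Proposition \ref{prop:lift}. The main task is to carry the other curves along.

\begin{prop}\label{prop:contr}
If there is an admissible tree with $m\geq1$ stems, then there is one, on another projective model, with $m-1$ stems.
\end{prop}
\begin{proof}
Let the tree be on $Y$. Since tags are leaves, there is a stem $C$ that shares a node with at most one other stem. If $m>1$, call $\Gamma$ this other stem and $p_0$ the common node. If $m=1$, all the nodes are on $C$, and what concerns $\Gamma$ below is to be omitted. A curve $G\neq C$ of the tree is \emph{adjacent} if it contains a node of $C$ (necessarily only one), and \emph{distant} otherwise. The adjacent curves other than $\Gamma$ are tags, and they do not contain $p_0$.

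\emph{Step 1: the new node.} Let $Y'\subseteq Y\times\PP^1$ be given by Lemma \ref{lemma:cyl}. Put $S:=C\times\PP^1$, and let $\Lambda$ consist of the generic points $\lambda_p$ of the lines $p\times\PP^1$, as $p$ ranges among the nodes of $C$. Both $Y'$ and $S$ are regular at these points. By Definition \ref{def:adm}(4), the function field of $C$ has a generator $z$ over $\kappa$ that is finite at all the nodes of $C$. Let
\[
R:=\kappa[s,sz]_{(s,sz)}.
\]
Then $\OO_{S,\lambda_p}$ is the localization of $R$ at $(sz-z(p)s)$. We apply Proposition \ref{prop:lift} to $Y'$, with $F=\{s\}$ and with $H$ the set of the generic points of the surfaces $G\times\PP^1$, for $G$ distant. We obtain a projective model $Y''\supseteq Y'\setminus S$ and a regular closed point $y$ with residue field $\kappa$. Let $T$ be its local ring; note that $s\in\m_T$.

We shall replace each curve $G\neq C$ with a curve $G'\subseteq G\times\PP^1$ mapping onto $G$. The generic point of $G'$ is then in $Y'\setminus S$, and we also write $G'$ for its closure in $Y''$. If $G=G_i$, this generic point dominates $x_i$.

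\emph{Step 2: the adjacent curves.} Let $G$ be adjacent to $C$ at $p$. Since $\OO_{Y',\lambda_p}$ is a localization of $T$, the surface $G\times\PP^1$ corresponds to a prime $\q_G$ of $T$. The kernel of $T\to R$ is contained neither in $\m_T^2$ nor in any $\q_G$. By prime avoidance, it contains a regular parameter $t$ lying outside all the $\q_G$.

Let $W$ be a discrete valuation ring of the function field $k(G)$ centered at $p$, with uniformizer $\tau$. For $G=\Gamma$, we choose $\tau$ so that it generates $k(\Gamma)$ over $\kappa$ and is finite at all the nodes of $\Gamma$. For $N\geq1$, the ring
\[
B_N:=W[s,w]_{(s,w)},\qquad w:=\tau/s^N,
\]
is regular of dimension $2$, with parameters $s,w$. The union of the $B_N$ is the valuation ring $V$ of $k(G)(s)$ obtained by composing the order along $\tau=0$ with the order at $s=0$ on that line. Every nonzero element of $V$ is, for large $N$, the product of a unit of $B_N$ and of a monomial $s^aw^b$, where $b$ is its order along $\tau=0$.

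Restriction to $G\times\PP^1$ gives a local homomorphism $T\to V$, because the restriction of $T$ to $p\times\PP^1$ factors through $R/(sz-z(p)s)=\kappa[s]_{(s)}$. Since $T$ is a spot, we can fix $N$ so large that, for every adjacent $G$, we have a local homomorphism $T\to B_N$ with kernel $\q_G$ under which
\[
t\longmapsto u\,s^aw^b,\qquad u\text{ a unit},\quad b\geq1.
\]
Choose also $g\in T$ lying in $\q_G$ for all the adjacent tags $G$, and not vanishing at $\lambda_{p_0}$; this is possible since these tags do not contain $p_0$. Taking $N$ large enough, we can suppose that $g$ is a unit times $s^e$ in the ring $B_N$ attached to $\Gamma$. Fix an integer $M\geq2$ that is larger than all the exponents $a$ and than $N+e+1$.

We need a remark. Let $\pi$ be a prime element of $B_N$ that does not divide $sw$. Then $(B_N)_{(\pi)}$ is a localization of $k(G)[s]$, and so it is the local ring of $G\times\PP^1$ along a curve $G'$ mapping onto $G$. This ring contains $T/\q_G$, and hence it dominates a localization of $T/\q_G$. Both are local rings of the closure of $\q_G$ in $Y''$, which is separated, and so they coincide. Therefore $G'$ passes through $y$, and its ideal in $T$ is the inverse image of $(\pi)$.

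If $G$ is an adjacent tag, the image of $t-s^M$ in $B_N$ is $s^a(uw^b-s^{M-a})$. The second factor is not a unit, and it is divisible neither by $s$ nor by $w$. One of its prime factors gives a curve $G'$ through $y$ on which both $t-s^M$ and $g$ vanish.

Consider now $\Gamma$, and let $q_1,\dots,q_l$ be its nodes other than $p_0$. Choose distinct nonzero $\beta_1,\dots,\beta_l\in\kappa$, and a nonzero polynomial $Q\in s^M\kappa[s]$ such that
\[
Q(\beta_j)=\tau(q_j),\qquad \frac{dQ}{ds}(\beta_j)\neq0\qquad(1\leq j\leq l).
\]
Let $\Gamma'$ be the curve $\tau=Q(s)$, whose function field is $\kappa(s)$. By the remark, applied to $\pi=w-Q/s^N$, it passes through $y$. As $s\in\m_T$, the only place of $\kappa(s)$ centered at $y$ is $s=0$, and so $\kappa[s]_{(s)}$ is the normalization of $\OO_{\Gamma',y}$. The latter ring contains $s$ and has residue field $\kappa$; by Nakayama's lemma, $\OO_{\Gamma',y}=\kappa[s]_{(s)}$.

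On $\Gamma'$, the function $g$ has order $e$ at $y$, while $t-s^M$ has order at least $M-N\geq e+2$. Hence there is an $h\in\m_T^2$ such that
\[
t-s^M-gh
\]
vanishes on $\Gamma'$. This is a regular parameter of $T$ that vanishes on $G'$ for every adjacent $G$. (If $m=1$, we use $t-s^M$.)

\emph{Step 3: the rest of the tree.} Every distant curve, and every node not on $C$, is reached from $C$ through exactly one of the $q_j$. We replace such a node $q$ with $q':=(q,\beta_j)$, which is a regular point of $Y'\setminus S$ with residue field $\kappa$, and such a stem $G$ with the curve $G'$ given by $s=\beta_j$. The new stems, including $\Gamma'$, pass through the nodes $q'$ corresponding to their old nodes, and they are regular there. Nothing more is needed at the nodes lying on two stems.

Suppose that $q$ lies on only one stem $L$. Near $q'$, the curve $L'$ is defined in $L\times\Aff^1$ by $s-\beta_j$ or by $Q(s)-\tau$. Lift this polynomial to $\Phi\in\OO_{Y,q}[s]$. Its restriction to the line $q\times\Aff^1\subseteq Y'$ has a simple zero at $q'$, and so $\Phi$ is a regular parameter of $Y'$ at $q'$. For each tag $G$ through $q$, let $G'$ be a component through $q'$ of the locus $\Phi=0$ in $G\times\PP^1$. It is a curve different from $q\times\PP^1$, and hence it maps onto $G$. Thus $\Phi$ vanishes on $L'$ and on all these $G'$.

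\emph{Step 4: the incidences.} By construction and by projection to $Y$, a node $q'$ lies on $G'$ if and only if $q$ lies on $G$. By Step 2 and Proposition \ref{prop:lift}(c), $y$ lies on $G'$ if and only if $G$ is adjacent. So the new incidence graph is obtained from the old one by collapsing $C$ and its nodes to the single node $y$. It is a tree, the number of nodes has not increased, and at most one stem passes through $y$. The new tree is therefore admissible.
\end{proof}

\begin{cor}\label{cor:linked}
If $x_1,\dots,x_r$ are linked points of a projective model $X$, there is a regular spot $T$ such that each $\OO_{X,x_i}$ is dominated by a localization of $T$.
\end{cor}
\begin{proof}
By Propositions \ref{prop:adm} and \ref{prop:contr}, there is an admissible tree without stems. It has only one node, which lies on every tag. Take as $T$ the local ring of this node.
\end{proof}

\begin{prop}\label{prop:avoid}
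Let $x,x'$ be regular closed points of a projective model $X$ that lie on the same rational curve. If $f_1,\dots,f_r\in K\setminus(\OO_{X,x}\cap\OO_{X,x'})$, then there is a regular spot that contains none of the $f_i$.
\end{prop}
\begin{proof}
Suppose that $f$ does not belong to a closed regular spot $A$. We claim that, by blowing up closed points over $A$, we can reach a closed point at which $1/f$ is regular and vanishes. Write $f=a/b$ with $a,b\in A$ coprime; then $b\in\m_A$. Choose a prime $\p$ with $\dim A/\p=1$, $b\in\p$ and $a\notin\p$. After some blow-ups along a branch of $\p$, we can suppose that $A$ has regular parameters $u,y_1,\dots,y_{n-1}$ with $\p=(y_1,\dots,y_{n-1})$. Another $e$ blow-ups along $\p$ replace the $y_j$ with the $y_j/u^e$. If $e$ is larger than the order $c$ of $a$ in $A/\p$, then $a$ becomes a unit times $u^c$, while $u^e$ divides $b$. This proves the claim.

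If $f\notin\OO_{X,x}$, then by normality $f$ fails to be regular at some closed point over $x$ of any proper model dominating $X$; the same holds for $x'$. We can thus treat the $f_i$ one after the other. We obtain a sequence $X'\to X$ of blow-ups of points over $\{x,x'\}$, and closed points $x_i\in X'$ over $\{x,x'\}$, such that $1/f_i\in\m_{x_i}$. The $x_i$ are linked, by Lemma \ref{lemma:path} and since the strict transform of the given curve meets both fibres. The spot $T$ of Corollary \ref{cor:linked} has, for each $i$, a localization whose maximal ideal contains $1/f_i$. Hence $f_i\notin T$.
\end{proof}

\section{The compactness criterion}\label{sect:main}
We need a pointwise form of the classical extension theorem. It rests on the following result of Abhyankar \cite[Proposition 3]{Abh}: if a discrete valuation ring $V$ birationally dominates a regular local ring $S$ of dimension $d\geq2$, with residual transcendence degree $d-1$, then the residue field of $V$ is $L(z)$, where $L\supseteq S/\m_S$ and $z$ is transcendental over $L$.

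\begin{lemma}\label{lemma:abh}
Let $x$ be a closed point of a proper model $X$ that lies on no rational curve, and let $R$ be a localization of $\OO_{X,x}$ at a prime. Then every regular spot $S$ related to $R$ dominates $R$.
\end{lemma}
\begin{proof}
Some localization $A$ of the normalization of $S[R]$ is a spot dominating both $R$ and $S$. Suppose that $A\neq S$, and take $a/b\in A\setminus S$, with $a,b\in S$ coprime. Then $b$ is not a unit of $A$. A height-one prime $\q$ of $A$ containing $b$ also contains $a$, and so the center $\p$ of $V:=A_\q$ on $S$ has height at least $2$. By the dimension formula and by Abhyankar's result, the residue field of $V$ is $L(z)$, with $L\supseteq\kappa(\p)$.

Let $\eta$ be the center of $V$ on $X$; it is a generization of $x$. The field $L(z)$ is algebraic over the compositum of $\kappa(\p)$ and $\kappa(\eta)$, and thus $\kappa(\eta)\nsubseteq L$. We obtain a nonconstant morphism $\PP^1_L\to X\times_DL$ whose $L(z)$-point $z$ lies over $\eta$.

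Choose a discrete valuation ring $U$ whose quotient field contains $L(z)$ and that dominates the local ring of $\overline{\{\eta\}}$ at $x$ \cite[II, 7.1.7]{EGA}. The rational map $\PP^1_U\dashrightarrow X\times_DU$ becomes a morphism after blowing up closed points \cite[Theorem 26.1]{Lip}. The closed fibre of the resulting surface is a connected union of projective lines, and its image contains a point over $x$, namely the specialization of the image of $z$. This image is not a single point: otherwise the whole surface would map to an affine open set, and the map would be constant on the generic fibre. Hence, over some extension of the residue field $k$ of $D$ under $x$, there is a nonconstant morphism from $\PP^1$ to $X$ passing through $x$. By spreading out and by the Nullstellensatz there is one over $\bar k$, against the hypothesis. Therefore $A=S$.
\end{proof}

\begin{teor}\label{teor:main}
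Let $D$ be an excellent domain, and let $K$ be a finitely generated extension of its quotient field such that $\hgt\m+\trdeg_DK\geq3$ for every maximal ideal $\m$ of $D$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Reg(K|D)$ is compact;
\item there is an absolutely minimal regular model;
\item there is a regular proper model without rational curves.
\end{enumerate}
In this case, the models in (ii) and (iii) are unique and coincide, and their closed points are the minimal elements of $\Reg(K|D)$.
\end{teor}
\begin{proof}
(iii) $\Longrightarrow$ (ii). Every spot is related to some point of a given proper model. By Lemma \ref{lemma:abh}, a model as in (iii) is absolutely minimal.

(ii) $\Longrightarrow$ (i). An absolutely minimal model $X$ is a compact subspace of $\Reg(K|D)$. Since every regular spot contains a point of $X$, open sets that cover $X$ also cover $\Reg(K|D)$.

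(i) $\Longrightarrow$ (iii). The closures of the members of a chain in $\Reg(K|D)$ have a common point, by compactness. By Zorn's lemma, every regular spot contains a minimal one. The minimal regular spots are closed, by Corollary \ref{cor:dom}(b).

\emph{A minimal regular spot lies on no rational curve.} Write it as $\OO_{X,x}$, with $X$ projective, and suppose that $x$ lies on a rational curve. Take another closed point $x'$ of this curve at which $X$ is regular. The ring $O:=\OO_{X,x}\cap\OO_{X,x'}$ is strictly smaller than $\OO_{X,x}$, and so it contains no regular spot. Hence the sets $B(f)$, for $f\in K\setminus O$, cover $\Reg(K|D)$. By Proposition \ref{prop:avoid} this cover has no finite subcover, a contradiction.

Let $\MM$ be the set of the localizations at primes of the minimal regular spots. Every regular spot dominates a member of $\MM$. By Lemma \ref{lemma:abh},
\begin{equation}\label{eq:rel}
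\text{a regular spot related to $R\in\MM$ dominates $R$.}
\end{equation}
In particular, no two distinct members of $\MM$ are related.

\emph{The set $\MM$ is a model.} Every regular spot is a localization of a finitely generated regular $D$-algebra $A$, and the rings containing $A$ form an open set. By compactness, there are regular affine models $U_j=\Spec A_j$, for $1\leq j\leq m$, such that every regular spot contains some $A_j$. A minimal regular spot containing $A_j$ must be a localization of $A_j$; thus $\MM\subseteq U_1\cup\dots\cup U_m$.

We claim that a regular spot $S$ belongs to $\MM$ if and only if $S\in U_j$ for each $j$ such that $A_j\subseteq S$. If $S\in\MM$ contains $A_j$, then it dominates a point of $U_j$, and it is equal to this point by \eqref{eq:rel}. Conversely, $S$ dominates some $R\in\MM$, and $R\in U_j$ for some $j$. Then $A_j\subseteq S$, and if also $S\in U_j$ we must have $S=R$.

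Each of the conditions $A_j\subseteq S$ and $S\in U_j$ defines an open subset of $U_i$. By the claim, $\MM\cap U_i$ is constructible in $U_i$. Being stable under generization, it is open. Hence $\MM$ is a finite union of regular affine models, and so it is a regular model.

\emph{The model $\MM$ is proper.} By Nagata's theorem \cite{Nag}, it is an open subset of a proper model $\overline\MM$. By Corollary \ref{cor:dom}(a), each point of $\overline\MM$ is dominated by a regular spot, and so it is related to a point of $\MM$. As $\overline\MM$ is separated, $\overline\MM=\MM$.

The closed points of $\MM$ are the minimal regular spots, and thus $\MM$ contains no rational curve. This proves (iii). The last assertion follows, since a model as in (iii) is absolutely minimal, and hence unique.
\end{proof}

The bound on the dimension is sharp. The minimal resolution of the surface $xy=z^2$ is absolutely minimal, and it contains a rational curve.

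\section{An application: relatively minimal models}\label{sect:appl}
We keep the hypotheses of Theorem \ref{teor:main}, and we suppose in addition that $\mathbb Q\subseteq D$, or that $n(\m)=3$ for every $\m$. Then every proper model has a resolution that is an isomorphism over its regular locus, by \cite{Hir,Tem} in the first case and by \cite[Theorem 1.1]{CP} in the second. In particular, every regular spot is a point of a regular proper model. A regular proper model is \emph{relatively minimal} if it dominates no other regular proper model.

\begin{teor}\label{teor:dich}
Exactly one of the following holds.
\begin{enumerate}[(a)]
\item Some regular proper model has no rational curves, and it is dominated by all the others.
\item For every finite family of regular proper models, there is a regular proper model that dominates none of them.
\end{enumerate}
If $K$ is the quotient field of $D$, or if $D$ is an algebraically closed field, then there is exactly one relatively minimal model in case (a), and there are infinitely many in case (b).
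\end{teor}
\begin{proof}
The two cases exclude each other. If (b) fails for $X_1,\dots,X_m$, then every regular spot contains a point of the compact set $X_1\cup\dots\cup X_m$. Hence $\Reg(K|D)$ is compact, and (a) follows from Theorem \ref{teor:main}.

For the last claim, it is enough to see that every regular proper model dominates a relatively minimal one. By purity of the exceptional locus, a morphism between distinct regular proper models contracts a divisor. Consider a sequence $X_0\to X_1\to\cdots$ of such morphisms. If $K$ is the quotient field of $D$, the contracted divisors are among the finitely many lying outside the open set where $X_0\to\Spec D$ is an isomorphism. If $D$ is an algebraically closed field, the Picard number drops at each step. In both cases the sequence is finite.
\end{proof}

\begin{ex}
Let $X$ be a smooth complex projective variety of dimension at least $3$ with nef canonical class, so that $X$ is relatively minimal. If $X$ contains even one rational curve, then its function field has infinitely many relatively minimal models. If moreover $X$ is of general type, its group of birational automorphisms is finite, and so these models fall into infinitely many isomorphism classes. This applies to the Fermat hypersurfaces of degree at least $6$ in $\PP^4$.
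\end{ex}

\begin{ex}
Let $\Spec D$ be a singular complex variety of dimension at least $3$ with Kawamata log terminal singularities. The fibres of each of its resolutions are rationally chain connected \cite{HM}, and some of them have positive dimension. Hence $\Spec D$ has infinitely many relatively minimal resolutions. This holds already for the product of the surface $xy=z^2$ with a line.
\end{ex}

The criterion for a least resolution is the same if we only allow \emph{strong} resolutions, i.e., those that are isomorphisms over the regular locus of $\Spec D$.

\begin{prop}
Let $K$ be the quotient field of $D$. A projective strong resolution $X$ is dominated by every strong resolution if and only if it contains no rational curves.
\end{prop}
\begin{proof}
One implication is Lemma \ref{lemma:abh}. Let $C\subseteq X$ be a rational curve; it lies over a singular point $\m$ of $\Spec D$. By blowing up curves as in Step 2 of the proof of Proposition \ref{prop:adm}, we find a curve over $C$ with function field $\kappa(z)$ whose generic point is a regular point of the model. Blow it up, and let $\xi$ be the generic point of a line in the fibre over that point. Then $\xi$ is regular, with residue field $\kappa(z,s)$.

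Apply Proposition \ref{prop:lift} with $\Lambda=\{\xi\}$ and $R=\kappa[s,sz]_{(s,sz)}$. The model $Y'$ coincides with $X$ over $\Spec D\setminus\{\m\}$, and by resolving it we obtain a strong resolution containing $T$. If $T$ dominated a point of $X$, then $R$ would contain the local ring of a point of $C$. This is impossible, since $R\cap\kappa(z)=\kappa$.
\end{proof}

\section{Overrings of excellent domains}\label{sect:over}
Let $\mathcal P$ be a property of Noetherian domains that holds for all regular domains, such as being regular, Gorenstein or Cohen--Macaulay. For a domain $A$, let $X_{\mathcal P}(A)$ be the space of the Noetherian overrings of $A$, not necessarily local, that satisfy $\mathcal P$. The question at the end of \cite{Spi} asks when $X_{\mathcal P}(D)$ is not spectral, and when $X_{\mathcal P}(T)$ is not compact for some overring $T$ of $D$. Here rational curves play no role.

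\begin{prop}
Let $D$ be an excellent domain with $\dim D\geq2$. Then:
\begin{enumerate}[(a)]
\item $X_{\mathcal P}(D)$ is not a spectral space;
\item there is a $T\in\Over(D)$ such that $X_{\mathcal P}(T)$ is not compact.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Corollary \ref{cor:dom}(a) to the localization of $D$ at a prime of height $2$. By the dimension formula, we obtain a two-dimensional regular local overring $R$ of $D$. Let $a,b$ generate its maximal ideal.

(a) The regular rings $R_j:=R[b/a^j]_{(a,b/a^j)}$ form an ascending chain. Their union $V$ is a local domain, and it is not Noetherian, since $b\in\bigcap_ja^jV$. The set $\{A\in X_{\mathcal P}(D)\mid A\subseteq V\}$ is closed. It is irreducible, because each of its nonempty open subsets contains $R_j$ for all large $j$. A generic point would contain every $R_j$, and so it would be $V$, which is not in $X_{\mathcal P}(D)$. Hence this space is not spectral.

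(b) For $j\geq1$, let $v_j$ be the order valuation of the localization of $R[b/a^j]$ at $(a,b/a^j-1)$, and let $V_j$ be its ring. Then $v_j(a)=1$, $v_j(b)=j$ and $v_j(b-a^j)=j+1$. Hence $e_j:=a^{j+1}/(b-a^j)$ satisfies $v_j(e_j)=0$, and $v_i(e_j)>0$ for $i\neq j$. It follows that the ideals $\{f\in T\mid v_j(f)>0\text{ for all }j>m\}$ of $T:=\bigcap_jV_j$ strictly increase with $m$, and so $T$ is not Noetherian.

Each $V_1\cap\dots\cap V_m$ is a principal ideal domain. The closures of these rings in $X_{\mathcal P}(T)$ form a descending chain of nonempty closed sets, and a common point could only be $T$. Thus $X_{\mathcal P}(T)$ is not compact.
\end{proof}

If $\dim D\leq1$ and $T\in\Over(D)$, then by the Krull--Akizuki theorem all the overrings of $T$ are Cohen--Macaulay, and the regular ones are the overrings of the integral closure of $T$. Both spaces are spectral. Thus, for these two properties and for excellent $D$, each of (a) and (b) is equivalent to $\dim D\geq2$.

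\medskip

\textbf{Question.} Does Theorem \ref{teor:main} remain true if $\Reg(K|D)$ is replaced by the space of all the regular local rings containing $D$ and having quotient field $K$, including those that are not essentially of finite type over $D$?

\begin{thebibliography}{99}
\bibitem{Abh} S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. 78 (1956), 321--348.
\bibitem{Chow} W.-L. Chow, \emph{On the connectedness theorem in algebraic geometry}, Amer. J. Math. 81 (1959), 1033--1074.
\bibitem{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019), 268--535.
\bibitem{GLL} O. Gabber, Q. Liu and D. Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015), 1187--1270.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I, II}, Publ. Math. IH\'ES 4 (1960) and 8 (1961).
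\bibitem{HM} C. D. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007), 119--136.
\bibitem{HLO} W. Heinzer, K. A. Loper and B. Olberding, \emph{The tree of quadratic transforms of a regular local ring of dimension two}, arXiv:1806.08736.
\bibitem{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.
\bibitem{Joh} B. Johnston, \emph{The existence of minimal regular local overrings for an arbitrary domain}, Proc. Amer. Math. Soc. 100 (1987).
\bibitem{KS} B. Kahn and R. Sujatha, \emph{Birational geometry and localisation of categories}, with appendices by J.-L. Colliot-Th\'el\`ene and O. Gabber, Doc. Math., extra volume (2015); arXiv:0805.3753.
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
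\bibitem{Lic} S. Lichtenbaum, \emph{Curves over discrete valuation rings}, Amer. J. Math. 90 (1968), 380--405.
\bibitem{Lip} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.
\bibitem{Mur} J. P. Murre, \emph{On a connectedness theorem for a birational transformation at a simple point}, Amer. J. Math. 80 (1958), 3--15.
\bibitem{Nag} M. Nagata, \emph{A generalization of the imbedding problem of an abstract variety in a complete variety}, J. Math. Kyoto Univ. 3 (1963), 89--102.
\bibitem{NS} J. Novacoski and M. Spivakovsky, \emph{Reduction of local uniformization to the rank one case}, in: Valuation theory in interaction, Eur. Math. Soc., 2014, 404--431.
\bibitem{Sha} I. R. Shafarevich, \emph{Lectures on minimal models and birational transformations of two dimensional schemes}, Tata Institute, 1966.
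\bibitem{Spi} D. Spirito, \emph{Non-compact subsets of the Zariski space of an integral domain}, Illinois J. Math. 60 (2016), 791--809.
\bibitem{Tem} M. Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. 219 (2008), 488--522.
\bibitem{Zar44} O. Zariski, \emph{The compactness of the Riemann manifold of an abstract field of algebraic functions}, Bull. Amer. Math. Soc. 50 (1944), 683--691.
\bibitem{Zar58} O. Zariski, \emph{Introduction to the problem of minimal models in the theory of algebraic surfaces}, Publ. Math. Soc. Japan 4, 1958.
\end{thebibliography}

\end{document}
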